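\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{problem}{Problem}

\def\BA{{\mathbb A}}
\def\BG{{\mathbb G}}
\def\BK{{\mathbb K}}
\def\BP{{\mathbb P}}
\def\CO{\mathcal{O}}
\def\CV{\mathcal{V}}
\def\SAut{\mathrm{SAut}}
\def\SL{\mathrm{SL}}
\def\GL{\mathrm{GL}}
\DeclareMathOperator{\Spec}{Spec}

\title[Stable flexibility and ramification]{Stable flexibility of almost homogeneous varieties and ramification of torsors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14R20, 14M17; Secondary 14L30, 12F12.}
\keywords{Flexible variety, almost homogeneous variety, cylinder, torsor, Beckmann--Black problem.}

\begin{document}

\begin{abstract}
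Let $X$ be a normal affine variety containing a homogeneous space $G/H$ of a semisimple group as an open subset. We prove that flexibility in codimension one of $X\times\BA^N$ for large $N$ depends only on the $H$-torsors that $G\to G/H$ induces over the completions of $\BK(X)$ at the boundary divisors. It holds for every $H$ if these torsors are unramified. For finite $H$, we show that removing the last assumption would solve the Beckmann--Black problem over all extensions of the ground field.
\end{abstract}

\maketitle

\section{Introduction}

We work with irreducible varieties over an algebraically closed field $\BK$ of characteristic zero. The automorphisms of a variety $X$ that come from $\BG_a$-actions generate a group $\SAut(X)$. An affine variety is \emph{flexible} if this group is transitive on $X^{reg}$. In dimension at least two, an open $\SAut(X)$-orbit is always acted on infinitely transitively \cite{AFKKZ}. The following problem goes back to the same paper.

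\begin{problem}\label{Prob}
Let a semisimple group act on an affine variety $X$ with an open orbit. When is $X$ flexible?
\end{problem}

Flexibility was established in \cite{AFKKZ} for smooth varieties and for normal $\SL_2$-varieties. Shafarevich \cite{Sh} proved it for spherical varieties; see also \cite{AZ}. His argument presents a neighborhood of a general point of a smooth orbit as a vector bundle over an open part of this orbit. In higher complexity the stabilizer may have invariants on the normal space, and the argument does not apply even to orbits of codimension one.

We treat arbitrary complexity and arbitrary stabilizers, and in return we weaken flexibility in two ways. Call an open subset \emph{big} if its complement has codimension at least two. As in \cite{Ga}, a normal affine variety is \emph{flexible in codimension one} if $\SAut(X)$ has a big open orbit. This is stronger than having an open orbit \cite{Nik}. We say that $X$ is \emph{stably flexible in codimension one} if $X\times\BA^N$ is flexible in codimension one for some $N$. Additional variables can create new $\BG_a$-actions; see \cite{Da, Du, Pe, Po} for particular families of varieties. A prime divisor $D\subset X$ is \emph{stably invariant} if $D\times\BA^N$ is $\SAut(X\times\BA^N)$-invariant for every $N$.

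From now on, $G$ is a simply connected semisimple group, $H\subseteq G$ is a closed subgroup, and $X$ is a normal affine variety containing $O=G/H$ as an open subset. We do not require the $G$-action to extend to $X$. The prime divisors contained in $X\setminus O$ are called \emph{boundary divisors}. For such a divisor $D$, let $R_D$ be the completion of $\CO_{X,D}$ and $F_D$ its field of fractions. The inclusion $\BK(O)\subset F_D$ defines a point $\delta_D\in O(F_D)$. The fiber of $G\to O$ over $\delta_D$ is an $H$-torsor $T_D$ over $F_D$. It is \emph{unramified} if it extends to an $H$-torsor over $R_D$. When we speak of flexibility in codimension one, we assume that $\SAut(X)$ has an orbit containing $O$. This is automatic if $G$ acts on $X$. Under this assumption, $X$ is stably flexible in codimension one if and only if no boundary divisor is stably invariant.

The ring $R_D\simeq\BK(D)[[h]]$ records only the birational type of $D$. Our first result says that the torsors $T_D$ contain everything else that matters about the way the boundary is attached to $O$.

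\begin{theorem}\label{Transfer}
Let $X$ and $X'$ be normal affine varieties containing $O$, with boundary divisors $D_1,\ldots,D_p$ and $D'_1,\ldots,D'_p$. Suppose that for each $i$ there is an isomorphism of $\BK$-algebras $R_{D_i}\simeq R_{D_i'}$ under which $T_{D_i}\simeq T_{D_i'}$. Then $D_i$ is stably invariant if and only if $D_i'$ is. In particular, $X$ is stably flexible in codimension one if and only if $X'$ is.
\end{theorem}

\begin{theorem}\label{Unram}
If $T_D$ is unramified, then $D$ is not stably invariant. If all the torsors $T_D$ are unramified, then $X$ is stably flexible in codimension one.
\end{theorem}

There is no restriction on $H$ here, and $X$ need not be stably rational \cite{Sa}. For finite $H$, the hypothesis says that the covering $G\to G/H$ is unramified over $D$. For some stabilizers, including orthogonal groups and finite abelian groups, any ramification is allowed.

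\begin{theorem}\label{Classical}
Let $G=\SL_n$, and let $H$ be isomorphic to a spherical subgroup of a product of general linear groups. Then no boundary divisor of $X$ is stably invariant.
\end{theorem}

In general, ramification leads to inverse Galois theory. A finite group $\Gamma$ has the \emph{Beckmann--Black property} over a field $k$ if every $\Gamma$-torsor over $k$ is the fiber, over an unramified $k$-point, of a geometrically irreducible Galois covering of $\BP^1_k$ with group $\Gamma$; see \cite{Be, Bl}. Colliot-Th\'el\`ene \cite{CT} proved it for all $\Gamma$ over large fields of characteristic zero. To our knowledge, it is open for general $\Gamma$ over function fields of complex varieties.

Recall also that a \emph{spray} on a smooth variety $W$ is a morphism $s\colon E\to W$ from a vector bundle over $W$ that is the identity on the zero section. The variety is \emph{elliptic} if it has a spray with $ds(E_w)=T_wW$ for all $w$. The question whether all smooth projective unirational varieties are elliptic originates in \cite{Gr}. The retract rational case was settled in \cite{Ba}.

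\begin{theorem}\label{BB}
For every finite group $\Gamma$ there exist a normal affine $\SL_n$-variety $X$ with open orbit $\SL_n/\Gamma$ and a smooth projective unirational variety $Y$ with the following property. If $X$ is stably flexible in codimension one, or if $Y$ is elliptic, then $\Gamma$ has the Beckmann--Black property over every field containing $\BK$.
\end{theorem}

These results fall short of a full solution of Problem~\ref{Prob}. They concern $X\times\BA^N$ rather than $X$, and they do not cover smooth points in boundary strata of higher codimension.

Here is the plan of the proofs. In Section~\ref{SecCyl} we express stable invariance in terms of cylinders and show that it is unchanged by passing to an affine bundle. Section~\ref{SecVal} contains the main tool, Proposition~\ref{Tube}. For a variety with two fibrations by affine spaces, it produces a divisorial valuation that is the fiber over a divisor for both fibrations. This can be viewed as a valuative form of Danielewski's construction \cite{Da}. The approximation along a divisor used there is inspired by Lindel's lemma \cite{Li} and by \cite{Ba}. In Section~\ref{SecFlex} we apply it to the projection and to the map $O\times\BA^r\to O$ given by a product of root subgroups. Theorem~\ref{BB} is proved in Section~\ref{SecFin}.

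\section{Cylinders}\label{SecCyl}

A \emph{cylinder} in a variety is an open subset identified with a product $U\times\BA^1$. It \emph{crosses} a prime divisor $D$ if $D\cap(U\times\BA^1)$ dominates $U$. We call a prime divisor $D$ in a variety $V$ \emph{crossable} if, for some $N$, a cylinder in $V\times\BA^N$ crosses $D\times\BA^N$. The relation between $\BG_a$-actions and principal cylinders is well known; see \cite{KPZ}. After adding variables, any cylinder will do.

\begin{proposition}\label{Cyl}
A prime divisor $D$ in an affine variety $V$ is crossable if and only if it is not stably invariant.
\end{proposition}

\begin{proof}
Put $W=V\times\BA^N$. Suppose that a $\BG_a$-action on $W$ does not preserve $D\times\BA^N$. A local slice gives an invariant function $f$ and an equivariant isomorphism $W_f\simeq U\times\BA^1$. The components of $\{f=0\}$ are invariant, and so are the prime divisors of $W_f$ that do not dominate $U$. Hence this cylinder crosses $D\times\BA^N$.

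Conversely, let $P=U\times\BA^1\subseteq W$ cross $D\times\BA^N$. We may assume that $U$ is affine. Choose $f_1,\ldots,f_l\in\BK[W]$ with common zero set $W\setminus P$, and $g_i\in\BK[P]$ with $\sum f_ig_i=1$. Let $y_0,\ldots,y_l$ be coordinates on $\BA^{l+1}$ and put $f=\sum_{i\geq1}f_iy_i$. The substitution
$$y_0\mapsto f,\qquad y_i\mapsto y_i+g_i(y_0-f)\quad(i\geq1)$$
is an involution of $P\times\BA^{l+1}$ over $P$ that exchanges $f$ and $y_0$. Thus the principal open subset $\{f\neq0\}$ of $W\times\BA^{l+1}$ is isomorphic over $P$ to $P\times\BG_m\times\BA^l$. Translation along $\BA^1$ is a $\BG_a$-action on this subset whose general orbit meets the preimage of $D$ without lying in it. By \cite[Proposition~4]{Sh}, these orbits are orbits of a $\BG_a$-action on $W\times\BA^{l+1}$.
\end{proof}

If a divisor is crossable in an open subset of $V$, then it is crossable in $V$. For a big open subset the converse holds too, since a subset of codimension two in $U\times\BA^1$ does not dominate $U$.

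By an \emph{affine bundle} we mean a Zariski locally trivial $\BA^r$-bundle with affine-linear transition maps.

\begin{proposition}\label{Bundle}
Let $V$ be quasiaffine, and let $\pi\colon E\to V$ be an affine bundle or a principal $\BG_m$-bundle. A prime divisor $D\subset V$ is crossable if and only if $\pi^{-1}(D)$ is.
\end{proposition}

\begin{proof}
Bundles of these types over $\BK(U)[t]$ are trivial. So the restriction of $E\times\BA^N$ to a cylinder $U\times\BA^1\subseteq V\times\BA^N$ is trivial after shrinking $U$. This proves the ``only if'' part.

Let $\pi^{-1}(D)$ be crossable. A principal $\BG_m$-bundle is open in a line bundle. An affine bundle is the level set $\{\lambda=1\}$ of a linear form on a vector bundle, so that $E\times\BG_m\simeq\{\lambda\neq0\}$. In both cases the preimage of $D$ in some vector bundle $E'\to V$ is crossable. Since $V$ is quasiaffine, there is a surjection of vector bundles $V\times\BA^n\to E'$. It is an affine bundle over $E'$. By the first part, $D\times\BA^n$ is crossable.
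\end{proof}

Let $v$ be a discrete valuation of a field $F$, and $z=(z_1,\ldots,z_r)$ a tuple of variables. An extension $\nu$ of $v$ to $F(z)$ will be called \emph{linear} if there are coordinates
$$z'=\Lambda(z-b),\qquad \Lambda\in\GL_r(F),\ b\in F^r,$$
such that $\nu(z_i')\geq0$ and the residues of the $z_i'$ are algebraically independent over the residue field of $v$. Equivalently, $\nu(\sum f_\alpha z'^\alpha)=\min v(f_\alpha)$ for $f_\alpha\in F$.

\begin{proposition}\label{Glue}
Let $D_1,\ldots,D_p$ be prime divisors in a smooth variety $V$, with complement $V^\circ$. Let $\nu_i$ be a linear extension of $v_{D_i}$ to $\BK(V)(z)$. There is an affine bundle over a big open subset of $V$ containing $V^\circ$ that equals $V^\circ\times\BA^r$ over $V^\circ$, and in which the divisor over $D_i$ has valuation $\nu_i$.
\end{proposition}

\begin{proof}
Let $\nu_i$ be given by $\Lambda_i$ and $b_i$. Remove from $D_i$ its intersections with the other $D_j$ and with the other polar divisors of the entries of $\Lambda_i^{\pm1}$ and $b_i$. Then $D_i$ has a neighborhood $V_i$ with $V_i\setminus D_i\subseteq V^\circ$ on which these entries are regular outside $D_i$. Glue $V_i\times\BA^r$ to $V^\circ\times\BA^r$ by $z'=\Lambda_i(z-b_i)$.
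\end{proof}

If $r=1$ and $b_i=0$, the same gluing gives a principal $\BG_m$-bundle.

We call $(V^\circ,v)$ a \emph{pair} if $V^\circ=V\setminus D$ and $v=v_D$ for a prime divisor $D$ in a smooth quasiaffine variety $V$. The pair is \emph{crossable} if $D$ is. This does not depend on $V$, because two choices of $V$ have isomorphic big open subsets. The preceding statements give two rules.
\begin{enumerate}
\item[(A)] If $(V^\circ,v)$ is a pair and $V'\subseteq V^\circ$ is open and nonempty, then $(V',v)$ is a pair. If the latter is crossable, so is the former.
\item[(B)] If $(V^\circ,v)$ is a pair and $\nu$ is a linear extension of $v$, then $(V^\circ\times\BA^r,\nu)$ is a pair. It is crossable if and only if $(V^\circ,v)$ is. The same holds for $(V^\circ\times\BG_m,\nu)$ when $r=1$ and $b=0$.
\end{enumerate}

\section{Valuations}\label{SecVal}

A discrete valuation of a finitely generated field $F/\BK$ is \emph{divisorial} if it is the valuation of a prime divisor on a normal model. By a theorem of Zariski, this means that its residue field has transcendence degree $\operatorname{trdeg}F-1$.

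\begin{proposition}\label{Tube}
Let $\Phi=F_1(a)=F_2(z)$, where $F_1,F_2$ are finitely generated over $\BK$, and $a$, $z$ are $r$-tuples of variables over $F_1$, $F_2$, respectively. Let $v_1$ be a divisorial valuation of $F_1$. Take $b\in F_1^r$, let $A$ be the localization of $F_1[a]$ at the ideal $(a-b)$, and let $\psi\colon A\to F_1$ be the residue map. Assume that
\begin{enumerate}
\item $A$ is a localization of $F_2[z]$;
\item $\psi(F_2)$ is dense in $F_1$ with respect to $v_1$.
\end{enumerate}
Then some valuation of $\Phi$ is a linear extension both of $v_1$ and of $v_2=v_1\circ\psi|_{F_2}$.
\end{proposition}

\begin{proof}
By (2), the valuations $v_1$ and $v_2$ have the same value group and residue field. Since $\operatorname{trdeg}F_1=\operatorname{trdeg}F_2$, the valuation $v_2$ is divisorial. So its valuation ring $R_2$ is a localization of a finitely generated $\BK$-algebra $C$. Choose a uniformizer $\pi\in R_2$ and put $h=\psi(\pi)$. Let $\nu_m$ be the linear extension of $v_1$ given by
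$$a'=h^{-m}(a-b).$$
We show that $\nu_m$ has the required property for large $m$.

Write $f=O(im)$ if $\nu_m(f)-im$ is bounded below as $m\to\infty$. Let $\mathfrak m$ be the maximal ideal of $A$. Every $f\in\mathfrak m^i$ is $O(im)$. Indeed, $f=P/Q$ with $P\in(a-b)^iF_1[a]$ and $Q(b)\neq0$, and $\nu_m(Q)=v_1(Q(b))$ for large $m$.

For $f\in F_2$ we have $f-\psi(f)\in\mathfrak m$. Hence there is a constant $c$ such that, for all large $m$, the generators $f$ of $C$ satisfy
\begin{equation}\label{close}
\nu_m(f-\psi(f))\geq m-c.
\end{equation}
Let $m\geq c+2$. The elements of $R_2$ satisfying \eqref{close} form a subalgebra, which contains the inverse of each unit of $R_2$ lying in it. So \eqref{close} holds on $R_2$. It follows that $\nu_m$ restricts to $v_2$, and that the residue fields of $v_1$ and $v_2$ coincide inside the residue field of $\nu_m$.

The completions $\widehat F_1$ and $\widehat F_2$ are therefore subfields of the $\nu_m$-completion of $\Phi$. The map $\psi|_{F_2}$ extends to an isomorphism $\widehat\psi\colon\widehat F_2\to\widehat F_1$ that does not depend on $m$. By continuity, \eqref{close} holds on the completion of $R_2$. Dividing by a power of $\pi$, we get $f-\widehat\psi(f)=O(m)$ for every fixed $f\in\widehat F_2$.

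Put $\zeta=\widehat\psi^{-1}(\psi(z))\in\widehat F_2^{\,r}$. Then
$$z-\zeta=(z-\psi(z))+(\widehat\psi(\zeta)-\zeta)=O(m).$$
The field $F_1$ is finite over $\psi(F_2)$. Thus, by (1), $A$ is the local ring of a closed point of $\Spec F_2[z]$, and $\zeta$ is an $\widehat F_2$-point lying over it. Regard the components of $a-b$ as rational functions of $z$ over $F_2$. They generate $\mathfrak m$, and the residue field extension is separable. So they vanish at $\zeta$, and their Jacobian matrix $J$ at $\zeta$ belongs to $\GL_r(\widehat F_2)$. Taylor's formula gives
$$a-b=J(z-\zeta)+O(2m).$$
The residue of $h/\pi$ is $1$. Hence, for large $m$, the components of $\pi^{-m}J(z-\zeta)$ have the same residues as those of $a'$. Fix such an $m$. The residues do not change if we replace $J$ and $\zeta$ by sufficiently close elements of $\GL_r(F_2)$ and $F_2^r$. They are algebraically independent over the residue field of $v_2$, so $\nu_m$ is a linear extension of $v_2$.
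\end{proof}

As a first application, we obtain a supply of crossable pairs.

\begin{proposition}\label{Core}
Let $(Y\times Z,v)$ be a pair such that $v$ is trivial on $\BK(Y)$. Suppose that either $Z=\BA^r$, or $Z=\BG_m\times\BA^r$ and the coordinate $x$ on $\BG_m$ satisfies $v(x)\neq0$. Then the pair is crossable.
\end{proposition}

\begin{proof}
We first reduce to the second case with $v(x)=1$. Let $h$ be a uniformizer. Using (B), add a factor $\BG_m$ with coordinate $\xi$, and extend $v$ linearly by means of $\xi/h$. Then $\xi$ has valuation $1$. This settles the reduction for $Z=\BA^r$. If $v(x)=n\neq0$, the residue of $x\xi^{-n}$ is transcendental over $\BK(Y)$. We take $x\xi^{-n}$ and $\xi$ as coordinates on $\BG_m^2$ and absorb the first one into $Y$.

So let $v(x)=1$. Put $k=\BK(Y)$ and $F=k(x,z)$, where $z$ denotes the coordinates on $\BA^r$. The residue field $\kappa$ of $v$ is finitely generated of transcendence degree $r$ over $k$. Choose $j=(j_1,\ldots,j_r)$ and $\theta$ in the valuation ring such that the residues $\bar j$ form a transcendence basis and $\kappa=k(\bar j,\bar\theta)$. Introduce variables $w=(w_1,\ldots,w_r)$ and $t$. Let $\varphi(w,t)\in k(w)[t]$ be such that $\varphi(\bar j,t)$ is the minimal polynomial of $\bar\theta$ over $k(\bar j)$.

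Let $v_1$ be the linear extension of $v$ to $F_1=F(t)$ given by $t'=(t-\theta)/x$. Its residue field is $\kappa(t')$. Since $\bar\theta$ is a simple root, the residue of $\varphi(j,t)/x$ has the form $c_1t'+c_0$ with $c_0,c_1\in\kappa$ and $c_1\neq0$.

We apply Proposition~\ref{Tube} to
$$\Phi=F_1(w)=F_2(z),\qquad F_2=k(w,x,t),$$
and to the point $w=j$. The elements $j,x,t$ are algebraically independent over $k$, so $A$ contains $F_2[z]$. As $A$ is a localization of $k[w,x,t,z]$, condition (1) holds. The field $\psi(F_2)=k(j,x,t)$ contains the uniformizer $x$, and the residues of $j$, $t$, $\varphi(j,t)/x$ generate $\kappa(t')$. This gives (2). We obtain a common linear extension $\nu$ of $v_1$ and $v_2$.

Put $y=\varphi(w,t)/x$. Then $F_2=k(w,y)(t)$. The valuation $v_2$ is trivial on $k(w,y)$, and $v_2(t)\geq0$, $v_2(\varphi)=1$. So $v_2$ is the $\varphi$-adic valuation. Consider $Y\times\BA^r\times\BG_m$ with coordinates $w,y$ on the last two factors, and an affine open subset $U$ on which the coefficients of $\varphi$ are regular. Then $v_2$ is the valuation of the prime divisor $\Delta=\{\varphi=0\}$ in $U\times\BA^1$. This divisor dominates $U$, so the pair $(S,v_2)$ with $S=(U\times\BA^1)\setminus\Delta$ is crossable.

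By (B), the pair $(S\times\BA^r,\nu)$ is crossable. The formula $x=\varphi/y$ identifies $S\times\BA^r$ with an open subset of $Y\times Z\times\BA^1\times\BA^r$, where the last two factors have coordinates $t$ and $w$. It remains to apply (A) once and (B) twice.
\end{proof}

\section{Flexibility in codimension one}\label{SecFlex}

By a \emph{word} we mean a morphism $u\colon\BA^r\to G$ of the form $u(a)=u_1(a_1)\cdots u_r(a_r)$, where the $u_i\colon\BG_a\to G$ are root subgroups. We use two standard facts, valid for every field $L\supseteq\BK$. First, each element of $G(L)$ is the value of a word at an $L$-point, because $G$ is split and simply connected \cite{St}. Second, two points of $O(L)$ lie in one $G(L)$-orbit if and only if their fibers under $G\to O$ are isomorphic $H$-torsors \cite[I.5.4]{Se}.

\begin{proof}[Proof of Theorem~\ref{Transfer}]
Identify $F_{D_i}$ with $F_{D_i'}$. Then $\delta_{D_i}=u(\beta_i)\delta_{D_i'}$ for a word $u$ and some $\beta_i\in F_{D_i}^r$. Concatenating words, we may use the same $u$ for all $i$. Consider the automorphism
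$$\tau\colon O\times\BA^r\to O\times\BA^r,\qquad (q,a)\mapsto(u(a)^{-1}q,a).$$
Let $\Phi=\BK(O\times\BA^r)$, $F_1=\BK(O)\subset\Phi$, and $F_2=\tau^*F_1$. Then $\Phi=F_1(a)=F_2(a)$.

Fix $i$ and drop it from the notation. Choose $b\in F_1^r$ close to $\beta$, and consider the point $q_0=u(b)^{-1}\delta_D\in O(F_1)$. The point $\delta_{D'}$ extends to an $R_D$-point of $X'$. If $b$ is close enough to $\beta$, then so does $q_0$, and the two points agree modulo the square of the maximal ideal. Hence $q_0$ gives a local homomorphism $\CO_{X',D'}\to\CO_{X,D}$ that is bijective on residue fields and takes a uniformizer to a uniformizer. It is injective, and it extends to an embedding $\BK(O)\to F_1$ with $v_D$-dense image, under which $v_D$ restricts to $v_{D'}$.

Now let $A$ be the local ring of $O\times\BA^r$ at the generic point of the graph of $b$. We have just seen that the first component of $\tau$ maps this point to the generic point of $O$. So $A$ is a localization of $F_2[a]$, and $\psi|_{F_2}$ is the embedding above. By Proposition~\ref{Tube}, there is a valuation $\nu_i$ of $\Phi$ that is a linear extension of $v_{D_i}$ on $F_1$ and of $v_{D'_i}$ on $F_2\simeq\BK(O)$.

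Remove from $X$ and $X'$ the singular points and the components of the complement of $O$ of codimension at least two. Proposition~\ref{Glue} gives affine bundles $E$ and $E'$ over big open subsets of $X$ and $X'$. The map $\tau$ is an isomorphism $E|_O\to E'|_O$, and it matches the valuations of the remaining prime divisors. Thus it extends to an isomorphism between big open subsets of $E$ and $E'$ that takes the divisor over $D_i$ to the divisor over $D_i'$. The theorem follows from Propositions~\ref{Bundle} and~\ref{Cyl}.
\end{proof}

The next statement is used for both Theorems~\ref{Unram} and~\ref{Classical}.

\begin{proposition}\label{Integral}
Let $Q$ be a quasiaffine homogeneous space of $G$, and let $(Q\times Y\times Z,v)$ be a pair, where $Y$, $Z$ and $v$ satisfy the conditions of Proposition~\ref{Core}. Let $\widehat F$ be the completion of its function field $F$, with valuation ring $\widehat R$. If the point $\delta\in Q(\widehat F)$ given by the projection belongs to $G(\widehat F)\cdot Q(\widehat R)$, then the pair is crossable.
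\end{proposition}

\begin{proof}
Choose a word $u$ and $\beta\in\widehat F^{\,l}$ with $u(\beta)^{-1}\delta\in Q(\widehat R)$. Let $q_0\in Q(\kappa)$ be the reduction of this point, where $\kappa$ is the residue field. Embed $Q$ equivariantly into a $G$-module as a locally closed subset. The coordinates of $u(a)^{-1}\delta$ are then polynomials in $a$ over $F$. Choose also a dominant word $u'\colon\BA^{l'}\to G$, with variables $e$.

Let $h\in F$ be a uniformizer, $b\in F^l$, and let $\nu$ be the linear extension of $v$ to $F(a,e)$ given by $h^{-m}(a-b)$ and $e$. If $b$ is close to $\beta$ and $m$ is large, then $u(a)^{-1}\delta$ is a $\nu$-integral point of $Q$ with reduction $q_0$. Therefore
$$q=u'(e)^{-1}u(a)^{-1}\delta$$
is integral with reduction $u'(e)^{-1}q_0$. The residues of $e$ are algebraically independent over $\kappa$, so this reduction is a generic point of $Q$ over $\kappa$. Since $\BK(Y)\subseteq\kappa$, the valuation $\nu$ is trivial on the field generated by $\BK(Y)$ and the coordinates of $q$.

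The substitution $(\delta,a,e)\mapsto(q,a,e)$ is an automorphism of $Q\times\BA^{l+l'}$. In the new coordinates, Proposition~\ref{Core} applies to $\nu$ on the product of $Q\times Y$ and $Z\times\BA^{l+l'}$. We conclude by (B).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Unram}]
Let $T$ be an $H$-torsor over $R_D$ extending $T_D$. The induced $G$-torsor is trivial over $F_D$. A generically trivial torsor under a reductive group over a discrete valuation ring is trivial \cite{Nis, Gu}. Hence $T$ is the fiber of $G\to O$ over a point of $O(R_D)$, and this point lies in the $G(F_D)$-orbit of $\delta_D$. By Proposition~\ref{Integral}, with $Y$ and $Z$ being points, the pair $(O,v_D)$ is crossable. Now apply Proposition~\ref{Cyl}.
\end{proof}

Here is a criterion stated in terms of orbits. Recall that an algebraic group is \emph{special} if all its torsors over fields are trivial. Connected solvable groups are examples.

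\begin{corollary}
Suppose that $G$ acts on $X$ and $H$ is connected. If each boundary divisor contains a dense $G$-orbit with special stabilizer, then $X$ is stably flexible in codimension one.
\end{corollary}

\begin{proof}
Let $x$ be a point of the dense orbit in $D$. Take a smooth locally closed curve $C$ through $x$ that is transversal to $D$ and satisfies $C\setminus\{x\}\subset O$. The map $G\times C\to X$ is smooth along $G\times\{x\}$. Since $G_x$ is special, the generic point of $D$ lifts to $G\times\{x\}$. By Hensel's lemma, $\Spec R_D\to X$ lifts to $G\times C$. So $T_D$ is obtained by extension of scalars from an $H$-torsor over the fraction field $\BK((s))$ of $\widehat\CO_{C,x}$. That torsor is trivial by Steinberg's theorem \cite[III.2.3]{Se}, and Theorem~\ref{Unram} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Classical}]
Let $H$ be spherical in $L=\prod\GL(V_i)$, and let $B\subseteq L$ be a Borel subgroup. The variety $P=G\times^HL$ is a principal $G$-bundle over $H\backslash L$. It is also the fiber product over $O$ of the frame bundles of $\CV_i=G\times^HV_i$.

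Fix a boundary divisor $D$. The $\CV_i$ extend to vector bundles on a smooth open subset of $X$ that is the union of $O$ and a dense open part of $D$. Then $P$ is open in the vector bundle $E=\bigoplus\mathrm{Hom}(V_i,\CV_i)$. The group $L$ acts on the fibers of $E$, so the valuation $\nu$ of the divisor over $D$ is $L$-invariant.

Let $\Omega$ be the open $B$-orbit in $H\backslash L$. By \cite[Theorem~5]{Ro}, we have $\Omega\simeq\BG_m^s\times\BA^r$. All vector bundles on this variety are trivial \cite{Sw}, and hence so are all principal $\SL_n$-bundles. Thus the preimage of $\Omega$ in $P$ is $G\times\Omega$.

The coordinates $x_1,\ldots,x_s$ on $\BG_m^s$ are invertible functions on $\Omega$, so they are $B$-semi-invariant. Distinct Laurent monomials in them have distinct weights, since $B$ is transitive on $\Omega$. The Laurent polynomials $f$ with $\nu(f)\geq n$ form a $B$-stable subspace, which is therefore spanned by monomials. After a monomial change of coordinates, $\nu(x_2)=\cdots=\nu(x_s)=0$. Then $\nu$ is trivial on $\BK(x_2,\ldots,x_s)$, and it is trivial on $\BK(x_1,\ldots,x_s)$ if also $\nu(x_1)=0$.

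In either case Proposition~\ref{Integral} applies with $Q=G$, and $(G\times\Omega,\nu)$ is crossable. By Proposition~\ref{Bundle}, the divisor $D$ is crossable, and we conclude by Proposition~\ref{Cyl}.
\end{proof}

\section{Finite stabilizers}\label{SecFin}

The idea of obtaining Galois coverings from rational curves on a completion of $\SL_m/\Gamma$ is due to Colliot-Th\'el\`ene \cite{CT}. He constructs the curves by deformation over a large field. In the next proposition they come from a spray.

\begin{proposition}\label{Spray}
Let $W$ be a smooth variety, and let $\widetilde W\to W^\circ$ be a Galois \'etale covering of an open subset, with group $\Gamma$. Assume the following.
\begin{enumerate}
\item For each field $k\supseteq\BK$ and each $\Gamma$-torsor $T$ over $k$, the points of $W^\circ(k)$ with fiber $T$ are dense.
\item There is a spray $s\colon E\to W$ such that every $\gamma\in\Gamma\setminus\{1\}$ lies in an inertia group over a prime divisor $D_\gamma\subset W$, and $ds(E_p)\not\subseteq T_pD_\gamma$ at some smooth point $p$ of $D_\gamma$.
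\end{enumerate}
Then $\Gamma$ has the Beckmann--Black property over every field containing $\BK$.
\end{proposition}

\begin{proof}
The morphism $s$ is smooth along the zero section. Near $0\in E_p$, the divisor $s^{-1}(D_\gamma)$ is smooth and transversal to $E_p$. So its component through this point dominates both $D_\gamma$ and $W$. The pull-back of the covering by $s$ has the same inertia groups over this component as the original covering has over $D_\gamma$.

Restrict the pull-back to the geometric generic fiber of $E\to W$. Its monodromy group then meets every conjugacy class of $\Gamma$, so it equals $\Gamma$ by Jordan's lemma. Hence there is a dense open subset $W'\subseteq W^\circ$ such that the induced ramified covering $C_w\to E_w$ is geometrically irreducible for all points $w$ of $W'$.

Given $T$, choose $w\in W'(k)$ with fiber $T$. The covering $C_w\to E_w$ is unramified over the origin, with fiber $T$. Blow up this fiber and project to $\BP(E_w)$. Over $\bar k$, each exceptional divisor is a section along which the projection is smooth. An integral variety with a smooth rational point is geometrically irreducible, so the generic fiber of the projection is geometrically irreducible. Since $k$ is infinite, the restriction of $C_w$ to a general $k$-line through the origin is the required covering.
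\end{proof}

\begin{proof}[Proof of Theorem~\ref{BB}]
Embed $\Gamma$ into $\SL_m$ and put $d=\dim\SL_m$. Each $\gamma\in\Gamma\setminus\{1\}$ lies in the image of a one-parameter subgroup $\lambda\colon\BG_m\to\SL_m$. Right multiplication by $\lambda$ defines a grading on $\BK[\SL_m]$. The lowest degree of a function is, up to a positive factor, a divisorial valuation that is invariant under left translations. Its residue field is the field of $\lambda$-invariants, so $\gamma$ belongs to its inertia group. Let $v_\gamma$ be the restriction of this valuation to $\BK(\SL_m/\Gamma)$.

Choose $f_0,\ldots,f_{d-1}\in\BK[\SL_m/\Gamma]$ with equal values of $v_\gamma$ such that the residues of the $f_i/f_0$, $i\geq1$, are algebraically independent. Let $M_\gamma$ be the $\SL_m$-module that they generate. We have $v_\gamma\geq v_\gamma(f_0)$ on $M_\gamma$, so the center of $v_\gamma$ in $\BP(M_\gamma^*)$ has dimension $d-1$. Take an equivariant projective completion $Y_0$ of $\SL_m/\Gamma$, and let $Y$ be an equivariant resolution of the closure of $\SL_m/\Gamma$ in $Y_0\times\prod_\gamma\BP(M_\gamma^*)$. Then $Y$ is smooth, projective and unirational. The center of $v_\gamma$ on $Y$ is a prime divisor $D_\gamma$, and $\gamma$ lies in an inertia group over it.

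Choose an ample linearized line bundle on $Y$ such that $\Gamma$ acts trivially on its fiber at the base point. The corresponding normal affine cone $Z$ has an open orbit $M/\Gamma$ of the group $M=\SL_m\times\BG_m$. Embed $M$ into $\SL_n$, $n=m+2$, and put
$$X=\SL_n\times^MZ.$$
This is a normal affine variety with open orbit $\SL_n/\Gamma$. The product of $\SL_n$ and the punctured cone maps smoothly to $X$ and to $Y$, and the two $\Gamma$-coverings have the same pull-back to it. So $D_\gamma$ gives a boundary divisor $D'_\gamma\subset X$ with the same inertia groups.

We apply Proposition~\ref{Spray} to $W=Y$ or to $W=X^{reg}\times\BA^N$. Torsors under special linear groups over $k$ are trivial, so every $\Gamma$-torsor is the fiber over a $k$-point of $\SL_m/\Gamma$. The $\SL_m(k)$-orbit of this point is dense. The same is true for $\SL_n/\Gamma$, and (1) follows in both cases.

If $Y$ is elliptic, then (2) holds by definition. If $X\times\BA^N$ is flexible in codimension one, then for each $\gamma$ there is a $\BG_a$-action $\alpha_\gamma$ that does not preserve $D'_\gamma\times\BA^N$. Its vector field is transversal to this divisor at a general point. The composition of the $\alpha_\gamma$, with an independent parameter for each $\gamma$, is a spray on $W$ satisfying (2).
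\end{proof}

Theorem~\ref{BB} relies on the stabilizer being disconnected. We do not know what happens otherwise.

\begin{question}
Let $G$ act on a normal affine variety $X$ with an open orbit and connected generic stabilizer. Is $X$ stably flexible in codimension one?
\end{question}

\begin{problem}
Find an analog of Theorem~\ref{Transfer} for smooth points in boundary strata of codimension at least two.
\end{problem}

\end{document}
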